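\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{quest*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Expanding towers of hyperbolic integral homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite tower of finite covers of closed hyperbolic three-manifolds in which every member is an integral homology sphere and the first eigenvalue of the Laplacian on functions is uniformly bounded below. Hence property $(\tau)$ does not force any homology to appear in a tower. We also construct a tower with property $(\tau)$ consisting of hyperbolic knot complements in homology spheres.
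\end{abstract}

\maketitle

\section*{Introduction}

Let $M_0\leftarrow M_1\leftarrow M_2\leftarrow\cdots$ be a tower of finite covers of a hyperbolic three-manifold, with degrees going to infinity. The tower has \emph{property $(\tau)$} if the Schreier graphs of the subgroups $\pi_1(M_n)\subset\pi_1(M_0)$ form a family of expanders. For closed manifolds, this is equivalent to a uniform lower bound on the first non-zero eigenvalue $\lambda_1(M_n)$ of the Laplacian on functions \cite{Bro}. The classical examples are congruence towers of arithmetic manifolds, and these are expected to have a great deal of homology: Bergeron and Venkatesh \cite{BV} conjecture that, if the injectivity radius goes to infinity, the torsion in $H_1(M_n;\Z)$ grows exponentially in the volume.

Recent work has examined to what extent expansion by itself is responsible for homology. Zung \cite{Zun} showed that three-manifolds which are good expanders in \emph{all} degrees must have a lot of torsion. In the other direction, Abdurrahman, Adve, Giri, Lowe and Zung \cite{AAGLZ} built a tower with $|H_1(M_n;\Z)|$ bounded and a uniform spectral gap on coexact $1$-forms. This leaves the case of the gap on functions.

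\begin{quest*}
Is $|H_1(M_n;\Z)|$ unbounded along every tower of closed hyperbolic three-manifolds with property $(\tau)$?
\end{quest*}

We show that the homology can in fact vanish throughout the tower.

\begin{thm}\label{thm1}
There is an infinite tower $M_0\leftarrow M_1\leftarrow\cdots$ of finite covers of closed hyperbolic three-manifolds, all steps having the same degree $d>1$, such that
\begin{equation*}
H_1(M_n;\Z)=0\text{ for all }n\qquad\text{and}\qquad\inf_n\lambda_1(M_n)>0.
\end{equation*}
\end{thm}

In particular, the diameter of these homology spheres is logarithmic in their volume and, by \cite{Lac}, their Heegaard genus is linear in it.

The closest earlier results concern rational homology. Infinite towers of hyperbolic rational homology spheres were constructed by Baker, Boileau and Wang \cite{BBW}. Calegari and Dunfield \cite{CD} and Boston and Ellenberg \cite{BE} produced one made of congruence covers, which therefore has property $(\tau)$; its steps are abelian covers, so none of its members is an integral homology sphere. Long, Lubotzky and Reid \cite{LLR} showed that every closed hyperbolic three-manifold has a tower with property $(\tau)$, but their method does not bound the homology. The large integral homology spheres of Brock and Dunfield \cite{BD} are not constructed as covers, and contain long product regions which prevent expansion.

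Roughly speaking, our argument goes as follows. A connected sum of Poincar\'e spheres has a tower of covers which are again connected sums of Poincar\'e spheres, with sheets labelled by the words in a finite alphabet. These covers are shaped like trees, so they are very far from being expanders. We then make five new generators act on the words, and show that they satisfy five relations which cancel them homologically \emph{in all the covers at once}. The point is that, when lifted by one step, these relations eliminate the new generators on all sheets but one, and reproduce themselves on the remaining sheet. This leaves so much freedom in the action of the new generators that we can build an expander into it.

\subsubsection*{Knot complements}
The same freedom lets us find a loop whose preimage is connected at every level.

\begin{thm}\label{thm2}
The tower in Theorem \ref{thm1} can be chosen so that $M_0$ contains a hyperbolic knot whose preimage in every $M_n$ is a knot. Consequently, there is an infinite tower of one-cusped hyperbolic three-manifolds with property $(\tau)$, all of which have first homology $\Z$.
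\end{thm}

\subsubsection*{Regular and exhaustive towers}
A non-trivial regular cover between integral homology three-spheres has the binary icosahedral group as its deck group \cite{LS}, so in a tower as in Theorem \ref{thm1} at most one of the non-trivial covers $M_n\to M_0$ is regular. Our tower is also not exhaustive, and we have no reason to think that it is arithmetic. It therefore says nothing about the conjecture of \cite{BV}, or about homology spheres of large injectivity radius.

\subsubsection*{Ingredients}
Recursively defined actions on words, and automorphisms directed along a ray, are standard in the theory of self-similar and branch groups \cite{BGS,Nek}. The expansion estimate is a version of the zig-zag argument of Reingold, Vadhan and Wigderson \cite{RVW}, which was adapted to actions on rooted trees in \cite{RSW,Bon}. Using $1$- and $2$-handles that cancel only homologically goes back to Mazur \cite{Maz}, and the final hyperbolization is due to Kawauchi \cite{Kaw}.

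\section{Words and connected sums}

Groups act on sets on the right. For a finite set $X$ and a group $H$, an element $v$ of the wreath product $H\wr\Sym(X)$ consists of a permutation $\pi_v$ of $X$ and components $v_x\in H$ for $x\in X$. The product is given by
\begin{equation*}
\pi_{vv'}=\pi_v\pi_{v'},\qquad (vv')_x=v_x\,v'_{x\pi_v}.
\end{equation*}
A \emph{recursion} on a group $F$ is a homomorphism $F\to F\wr\Sym(X)$. In this case we denote the components of $v\in F$ by $v|_x$ and call them its \emph{sections}. A recursion defines actions of $F$ on the sets $X^n$ of words of length $n\geq0$, inductively, by
\begin{equation*}
(x\xi)\cdot v=(x\pi_v)\,(\xi\cdot v|_x),\qquad x\in X,\ \xi\in X^{n}.
\end{equation*}
The map $X^{n+1}\to X^n$ deleting the last letter is equivariant. A space with fundamental group $F$ thus acquires a tower of covers, each step of which has degree $|X|$.

We will use two elementary facts about permutations. If the supports of $\sigma$ and $\sigma'$ meet in a single point $p$, then $\sigma^{-1}\sigma'^{-1}\sigma\sigma'$ is a $3$-cycle with support $\{p,p\sigma,p\sigma'\}$. Moreover, a family of $3$-cycles whose supports form a connected hypergraph generates the alternating group of the union of the supports.

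Let $I$ be the binary icosahedral group, which is perfect of order $120$, and let $P=S^3/I$ be the Poincar\'e sphere. Fix a positive integer $m$, divisible by $4$ and congruent to $1$ modulo $119$; it will be chosen large in Section \ref{expansion}. Set
\begin{equation*}
Y=(\Z/m)^2,\qquad p=(0,0),\qquad m^2=1+119k.
\end{equation*}
Write $Y=X_1\cup\dots\cup X_k$, where the $X_i$ have $120$ elements and any two of them meet exactly in $p$. Let $X_0$ be one more set of $120$ elements, meeting $Y$ exactly in $p$. Our alphabet is $X=X_0\cup Y$. Its cardinality
\begin{equation*}
d=m^2+119=1+119(k+1)
\end{equation*}
is odd.

Let $A,B,C_1,\dots,C_k$ be copies of $I$, let $b\mapsto\bar b$ be an isomorphism $B\to A$, and set
\begin{equation*}
C=C_1*\cdots*C_k,\qquad G=A*B*C.
\end{equation*}
We let $A$ act simply transitively on $X_0$ and $C_i$ act simply transitively on $X_i$, in each case fixing all other letters, and we let $B$ fix every letter. This defines $\pi_v$ for $v\in G$. Choose $h\in A$ of order three, and name two letters of $X_0$ by
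\begin{equation*}
o=p\pi_h,\qquad z=o\pi_h,\qquad\text{so that}\quad z\pi_h=p.
\end{equation*}
Define a recursion on $G$ by
\begin{equation}\label{base}
b|_o=b,\quad b|_p=\bar b\quad (b\in B),\qquad\qquad c|_o=c\quad(c\in C),
\end{equation}
all other sections of elements of $A$, $B$ and $C$ being trivial. Since $C$ is perfect, the two facts above show that the permutations $\pi_c$, $c\in C$, form the group $\Alt(Y)$.

Let $N$ be the connected sum of $k+2$ copies of $P$, so that $\pi_1(N)=G$, and let $N_n$ be the cover of $N$ associated with $X^n$.

\begin{lemma}\label{trees}
Each $N_n$ is a connected integral homology sphere.
\end{lemma}

\begin{proof}
The group $G$ is transitive on $X$. The stabilizer of $o$ contains $h^{-1}Bh$, $B$ and $C$, whose sections at $o$ are $A$, $B$ and $C$ respectively. By induction $G$ is transitive on $X^n$, so $N_n$ is connected.

We claim that each orbit on $X^n$ of each of the $k+2$ free factors is either a point or free, and we count the total number $r_n$ of free orbits. The group $A$ acts freely on the words starting in $X_0$, and $C_i$ acts freely on those starting in $X_i$. This gives $(k+1)d^{n-1}$ free orbits. By (\ref{base}), the only other words moved are those starting with $o$, on which $B$ and the $C_i$ act as they do on $X^{n-1}$, and those starting with $p$, on which $B$ acts as $A$ does on $X^{n-1}$. The claim follows by induction, and
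\begin{equation*}
r_n=(k+1)d^{n-1}+r_{n-1},\qquad r_0=0.
\end{equation*}
Hence $119\,r_n=d^n-1$.

Now cut $N$ along $k+2$ spheres into a sphere with holes and $k+2$ punctured copies of $P$. Upstairs we obtain $d^n$ copies of the first piece, a punctured copy of $P$ for each one-point orbit, and a sphere with $120$ holes for each free orbit. The dual graph of this decomposition is connected, and it has $(k+2)d^n$ edges and
\begin{equation*}
d^n+\big((k+2)d^n-119\,r_n\big)=(k+2)d^n+1
\end{equation*}
vertices. It is therefore a tree, and $N_n$ is a connected sum of copies of $P$ and $S^3$.
\end{proof}

\section{Self-reproducing relators}

Let $\langle S\rangle$ be the free group on $S=\{g,t_1,t_2,t_3,t_4\}$, and set
\begin{equation*}
F=G*\langle S\rangle,\qquad E=A*\langle S\rangle\subset F.
\end{equation*}
Let $\varepsilon:F\to\Z^5$ record the exponent sums of the letters of $S$. We take $\pi_g$ to be the identity, and $\pi_{t_1},\dots,\pi_{t_4}$ to be the permutations which fix $X\setminus Y$ and send $(i,j)\in Y$ to
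\begin{equation}\label{shears}
(i+j+1,j),\qquad(i+j,j),\qquad(i,j+i+1),\qquad(i,j+i)
\end{equation}
respectively. Each of these translates $m$ parallel lines of $Y$, and is odd on exactly $m/2$ of them. As $4$ divides $m$, all the $\pi_s$ lie in $\Alt(Y)$. Each of them fixes a line pointwise, so for every $s\in S$ we can choose four distinct letters
\begin{equation*}
\alpha_s,\ \beta_s,\ e_s,\ e_s'\in Y\setminus\{p\}
\end{equation*}
fixed by $\pi_s$. Set $Y'=Y\setminus\{\alpha_g,\beta_g,e_g,e'_g\}$.

When $F$ acts on $X^n$, it acts on functions by $(vf)(\xi)=f(\xi\cdot v)$. For a field $\K$, a \emph{cocycle} is a map $\phi:F\to\K^{X^n}$ with $\phi(vv')=\phi(v)+v\phi(v')$. The following is the main step of the paper.

\begin{prop}\label{main}
Let $u_x\in E$, for $x\in Y'$, be arbitrary elements. The recursion (\ref{base}) extends to a recursion on $F$, with the permutations $\pi_s$ above, which has the following properties.
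\begin{enumerate}
\item[(a)] We have $g|_x=u_x$ for $x\in Y'$, and $s|_x=1$ whenever $s\in S$ and $x\pi_s\neq x$.
\item[(b)] For $s\in S$ the sections $s|_x$ lie in $E$ and satisfy $\sum_{x\in X}\varepsilon(s|_x)=\varepsilon(s)$. Apart from the $u_x$ themselves, they depend only on the vectors $\varepsilon(u_x)$.
\item[(c)] There are elements $w_s\in F$, one for each $s\in S$, which act trivially on every $X^n$. For every $n\geq0$ and every field $\K$, the only cocycle $F\to\K^{X^n}$ vanishing on $G$ and on all the $w_s$ is zero.
\end{enumerate}
\end{prop}

To prove this we first treat the sections of the new generators as unknowns. Let $H$ be the free product of $G$ and the free group on symbols $s_x$, for $s\in S$ and $x\in X$. Consider the homomorphism
\begin{equation*}
F\to H\wr\Sym(X)
\end{equation*}
which is given by (\ref{base}) on $G$, and which sends $s\in S$ to the element with permutation $\pi_s$ and components $s_x$. In this section $v_x\in H$ denotes the $x$-component of the image of $v\in F$. Let $\iota:F\to H$ be the homomorphism which is the identity on $G$ and sends $s$ to $s_o$.

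Write $t=t_1$, and note that $\pi_t$ moves $p$. We call the symbols
\begin{equation*}
t_p\qquad\text{and}\qquad s_{\alpha_s},\ s_{\beta_s}\quad(s\in S)
\end{equation*}
\emph{null}, and write $\equiv$ for equality in $H$ modulo their normal closure.

For $s\in S$ set $s^*=hsh^{-1}\in E$. As $h$ has trivial components, $(s^*)_x=s_{x\pi_h}$. Since $\pi_s$ fixes $o$ and $z$, the permutation $\pi_{s^*}$ fixes $o$, $p$, $\alpha_s$ and $\beta_s$, and
\begin{equation}\label{star}
(s^*)_o=s_z,\qquad (s^*)_p=s_o,\qquad (s^*)_{\alpha_s}\equiv(s^*)_{\beta_s}\equiv1.
\end{equation}
Let $D\subset F$ be the subgroup generated by $B$, $C$ and all the elements $s$ and $s^*$. It fixes the letter $o$. The next lemma says that elements of $D$ can place any word in the symbols $s_o$ and in $A$ at any letter of $Y\cup\{z\}$. For $u\in E$ with $\varepsilon(u)=(n_0,\dots,n_4)$, put
\begin{equation*}
\nu(u)=g^{-n_0}t_1^{-n_1}t_2^{-n_2}t_3^{-n_3}t_4^{-n_4}.
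\end{equation*}

\begin{lemma}\label{write}
Let $x\in Y\cup\{z\}$ and $e,e'\in Y$ be three distinct letters, and let $u\in E$. There is $v\in D$ such that
\begin{equation}\label{support}
\varepsilon(v)=0,\qquad\pi_v=1,\qquad v_y=1\text{ for }y\notin\{o,x,e,e'\},
\end{equation}
and
\begin{equation*}
v_x\equiv\iota(u),\qquad v_e\equiv\iota(\nu(u)),\qquad v_{e'}\equiv1.
\end{equation*}
\end{lemma}

\begin{proof}
If $\pi_v=1$ and $c\in C$, then
\begin{equation}\label{move}
(cvc^{-1})_y=v_{y\pi_c}\qquad\text{for }y\neq o.
\end{equation}
Conjugation by $C$ therefore permutes the components over $Y$ by an arbitrary even permutation, and does not affect the other components away from $o$.

Suppose first that $u\in A\cup S$ and $x\in Y$. As $\Alt(Y)$ is $3$-transitive, by (\ref{move}) it is enough to treat one triple of letters. If $u=\bar b\in A$, take $x=p$ and $v=b$. If $u=s\in S$, write $\alpha=\alpha_s$ and $\beta=\beta_s$, choose $c\in C$ inducing the $3$-cycle $p\mapsto\alpha\mapsto\beta\mapsto p$, and set
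\begin{equation*}
v=s^*c\,(s^*)^{-1}c^{-1}.
\end{equation*}
The permutations $\pi_{s^*}$ and $\pi_c$ have disjoint supports, so $\pi_v=1$. For $y\notin\{o,p,\alpha,\beta\}$ we get $v_y=(s^*)_y(s^*)_y^{-1}=1$, while by (\ref{star})
\begin{equation*}
v_p=s_os_\alpha^{-1}\equiv\iota(s),\qquad v_\alpha=s_\alpha s_\beta^{-1}\equiv1,\qquad v_\beta=s_\beta s_o^{-1}\equiv\iota(s^{-1}).
\end{equation*}
This is the statement for $(x,e,e')=(p,\beta,\alpha)$.

Next suppose that $u\in A\cup S$ and $x=z$. Set $q=p\pi_t\in Y\setminus\{p,\alpha_t,\beta_t\}$. Then $z\pi_{t^*}=q$ and $(t^*)_z=t_p\equiv1$. Let $v'$ be the element just constructed for $u$ and the triple $(q,\alpha_t,\beta_t)$, and set $v=t^*v'(t^*)^{-1}$. Its components are
\begin{equation*}
v_y=(t^*)_y\,v'_{y\pi_{t^*}}\,(t^*)_y^{-1}.
\end{equation*}
Hence $v$ works for the triple $(z,\alpha_t,\beta_t)$, and (\ref{move}) gives all other choices of $e$ and $e'$.

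Taking products and inverses, we obtain for every $u\in E$ an element $v\in D$ which satisfies (\ref{support}), $v_x\equiv\iota(u)$ and $v_{e'}\equiv1$. Exchanging the roles of $e$ and $e'$, we obtain for every $u'\in E$ an element $v'\in D$ which satisfies (\ref{support}), $v'_x\equiv\iota(u')$ and $v'_e\equiv1$. The commutator $[v,v']$ proves the lemma for $[u,u']$, and products of such commutators prove it on $[E,E]$. Finally, since $A$ is perfect, any $u\in E$ can be written as $u_0g^{n_0}t_1^{n_1}\cdots t_4^{n_4}$ with $u_0\in[E,E]$. We conclude by multiplying the corresponding elements of $D$ in the same order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Set $Z_g=Y'\cup\{z\}$, and $Z_s=\{z\}$ for $s\neq g$. For $x\neq e_s$ define $u_{s,x}\in E$ by
\begin{equation*}
u_{s,o}=s,\qquad u_{s,z}=s^*,\qquad u_{g,x}=u_x\quad(x\in Y'),
\end{equation*}
and $u_{s,x}=1$ in all other cases. For $x\in Z_s$, let $v(s,x)$ be given by Lemma \ref{write} for the triple $(x,e_s,e_s')$ and the element $u_{s,x}^{-1}$. Choose $c_s\in C$ with $\pi_{c_s}=\pi_s$. Using a fixed ordering of $Z_s$, define
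\begin{equation*}
w_s=s\,c_s^{-1}\prod_{x\in Z_s}v(s,x)\in D,\qquad\qquad u_{s,e_s}=\Big(\prod_{x\in Z_s}\nu(u_{s,x}^{-1})\Big)^{-1}.
\end{equation*}
Let $\theta:H\to F$ be the homomorphism which is the identity on $G$ and sends $s_x$ to $u_{s,x}$. Our recursion is $v|_x=\theta(v_x)$.

The only non-trivial sections of $t_i$ are at $o$, $z$ and $e_{t_i}$, which are fixed by $\pi_{t_i}$. This gives (a). The element $u_{s,e_s}$ depends only on the vectors $\varepsilon(u_{s,x})$ for $x\in Z_s$, and $\varepsilon(u_{s,e_s})$ is minus their sum. This gives (b).

For (c), note that $\pi_{w_s}=1$ and $\varepsilon(w_s)=\varepsilon(s)$. The two key properties of the $w_s$ are:
\begin{gather}
\ker\theta\text{ is normally generated by the }(w_s)_x,\quad s\in S,\ x\neq o;\label{eliminate}\\
\theta((w_s)_o)=w_s\text{ for all }s\in S.\label{reproduce}
\end{gather}
To see (\ref{eliminate}), observe that $(sc_s^{-1})_x=s_x$ for $x\neq o$. If $s_x$ is null, then $x\notin Z_s\cup\{o,e_s,e'_s\}$, so $u_{s,x}=1$ and, by (\ref{support}), $(w_s)_x=s_x$ exactly. For every $x\neq o$, Lemma \ref{write} and the definition of $u_{s,e_s}$ give
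\begin{equation*}
(w_s)_x\equiv s_x\,\iota(u_{s,x})^{-1}.
\end{equation*}
Hence the elements $(w_s)_x$ with $x\neq o$ have the same normal closure as the elements $s_x\iota(u_{s,x})^{-1}$ with $x\ne o$. This normal closure is $\ker\theta$, because $\theta\circ\iota$ is the identity of $F$.

To see (\ref{reproduce}), observe that $v\mapsto\theta(v_o)$ is a homomorphism $D\to F$. It fixes the elements of $B$ and $C$ by (\ref{base}), it fixes $s$ because $u_{s,o}=s$, and it fixes $s^*$ because $(s^*)_o=s_z$ and $u_{s,z}=s^*$. It therefore fixes every element of $D$.

By (\ref{eliminate}) and (\ref{reproduce}), we have $w_s|_o=w_s$ and $w_s|_x=1$ for $x\neq o$. As $\pi_{w_s}=1$, induction shows that $w_s$ acts trivially on every $X^n$.

We prove the statement about cocycles by induction on $n$. For $n=0$ a cocycle is a homomorphism $F\to\K$, and the statement follows from $\varepsilon(w_s)=\varepsilon(s)$. Now let $\phi:F\to\K^{X^{n+1}}$ be a cocycle vanishing on $G$ and on the $w_s$. Write $\phi(v)_x\in\K^{X^n}$ for the function $\xi\mapsto\phi(v)(x\xi)$, so that
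\begin{equation}\label{cocycle}
\phi(vv')_x=\phi(v)_x+\theta(v_x)\,\phi(v')_{x\pi_v}.
\end{equation}
Let $H$ act on $X^n$ through $\theta$. As $H$ is a free product, there is a cocycle $\hat\phi:H\to\K^{X^n}$ which vanishes on $G$ and has $\hat\phi(s_x)=\phi(s)_x$. The identity
\begin{equation*}
\hat\phi(v_x)=\phi(v)_x\quad\text{for all }x\in X
\end{equation*}
holds for $v\in G\cup S$, and hence by (\ref{cocycle}) for all $v\in F$. In particular $\hat\phi$ vanishes on all the $(w_s)_x$. The restriction of $\hat\phi$ to $\ker\theta$ is an $H$-equivariant homomorphism, so it is zero by (\ref{eliminate}). Thus $\hat\phi=\phi'\circ\theta$ for a cocycle $\phi':F\to\K^{X^n}$. This cocycle vanishes on $G$, and by (\ref{reproduce}) it vanishes on the $w_s$. By induction $\phi'=0$, so $\hat\phi=0$ and $\phi=0$.
\end{proof}

\section{Uniform expansion}\label{expansion}

We now choose $m$ and the elements $u_x$. The only outside input is Margulis' theorem \cite{Mar,GG} that the permutations (\ref{shears}) define a family of expanders. We use it in the form of a Poincar\'e inequality: there is a constant $K_0$, \emph{independent of $m$}, such that every family $(f_y)_{y\in Y}$ of vectors in a Hilbert space, with mean $\mu$, satisfies
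\begin{equation}\label{margulis}
\sum_{y\in Y}\|f_y-\mu\|^2\leq K_0\sum_{i=1}^4\sum_{y\in Y}\|f_y-f_{y\pi_{t_i}}\|^2.
\end{equation}

Let $\Sigma=A\cup S\cup S^{-1}$, a symmetric subset of $E$ with $130$ elements. We give $\ell^2(X^n)$ the counting measure, and set
\begin{equation*}
T=\frac1{130}\sum_{\sigma\in\Sigma}\sigma,\qquad\E(f)=\sum_{\sigma\in\Sigma}\|f-\sigma f\|^2=260\,\langle(1-T)f,f\rangle.
\end{equation*}
Define the absolute constants
\begin{equation*}
K_1=241K_0+2,\qquad K=17K_1+4,\qquad\delta=\frac1{260K},
\end{equation*}
and fix an odd integer $\ell$ with $(1-\delta)^\ell\leq1/2$. Since $|Y'|=d-123$, we can then take $m$ so large that there is an integer $r$ with
\begin{equation*}
d/2\leq r\cdot130^\ell<|Y'|.
\end{equation*}
Choose $Y''\subset Y'$ with $r\cdot130^\ell$ elements. Let the $u_x$, for $x\in Y''$, run through the products $\sigma_1\cdots\sigma_\ell$, each sequence in $\Sigma^\ell$ being used $r$ times. The remaining $u_x$ are still arbitrary.

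\begin{prop}\label{gap}
For the resulting recursion, every $f\in\ell^2(X^n)$ of mean zero satisfies
\begin{equation*}
\|f\|^2\leq K\,\E(f).
\end{equation*}
In particular, the Schreier graphs of the actions of $F$ on the sets $X^n$ are a family of expanders.
\end{prop}

\begin{proof}
There is nothing to prove for $n=0$. Assume the statement for $n$. Then the eigenvalues of the self-adjoint operator $T$ on functions of mean zero on $X^n$ are at most $1-\delta$. As $\ell$ is odd, those of $T^\ell$ are at most $1/2$.

Let $f\in\ell^2(X^{n+1})$ have mean zero, and write $f_x(\xi)=f(x\xi)$, so that $(vf)_x=v|_x\,f_{x\pi_v}$. Let $\bar f=\frac1d\sum_xf_x$, which has mean zero on $X^n$, and define $f^\circ\in\ell^2(X^{n+1})$ by $f^\circ_x=\bar f$ for all $x$. Then
\begin{equation*}
\|f\|^2=\|f-f^\circ\|^2+\|f^\circ\|^2,
\end{equation*}
and we estimate the two terms separately.

By Proposition \ref{main}(a), the sections of $t_i$ are trivial at the letters it moves. Hence $\sum_y\|f_y-f_{y\pi_{t_i}}\|^2\leq\|f-t_if\|^2$. Writing $\mu$ for the mean of the $f_y$ over $Y$, we deduce from (\ref{margulis}) that
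\begin{equation*}
\sum_{y\in Y}\|f_y-\mu\|^2\leq K_0\,\E(f).
\end{equation*}
The elements of $A$ have trivial sections, so
\begin{equation*}
\sum_{x\in X_0}\|f_x-\mu\|^2\leq2\sum_{a\in A}\|f_{p\pi_a}-f_p\|^2+240\,\|f_p-\mu\|^2\leq(2+240K_0)\,\E(f).
\end{equation*}
Since the mean minimizes the sum of squared distances,
\begin{equation}\label{first}
\|f-f^\circ\|^2\leq\sum_{x\in X}\|f_x-\mu\|^2\leq K_1\,\E(f).
\end{equation}

For the second term we use the generator $g$. Keeping only the letters of $Y''$,
\begin{equation*}
\|f^\circ-gf^\circ\|^2\geq\sum_{x\in Y''}\|\bar f-u_x\bar f\|^2=2r\cdot130^\ell\,\langle(1-T^\ell)\bar f,\bar f\rangle\geq\frac d2\|\bar f\|^2=\frac12\|f^\circ\|^2.
\end{equation*}
On the other hand, by (\ref{first}),
\begin{equation*}
\|f^\circ-gf^\circ\|^2\leq2\|f-gf\|^2+8\|f-f^\circ\|^2\leq(2+8K_1)\,\E(f).
\end{equation*}
Thus $\|f^\circ\|^2\leq(4+16K_1)\E(f)$. Adding (\ref{first}) completes the induction.
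\end{proof}

For Theorem \ref{thm2} we make use of one of the letters left over.

\begin{lemma}\label{cycle}
The elements $u_x$, $x\in Y'\setminus Y''$, can be chosen so that some $\kappa\in F$ acts on every $X^n$ as a single cycle.
\end{lemma}

\begin{proof}
For $a\in A\setminus\{1\}$, the supports of $\pi_a$ and $\pi_{t_1}$ meet only in $p$, so their commutator is a $3$-cycle. The permutations (\ref{shears}) generate a group containing the translations of $Y$, and the conjugates of these $3$-cycles by the translations generate $\Alt(X)$. As $d$ is odd, there is $\omega\in A*\langle t_1,\dots,t_4\rangle$ such that $\pi_\omega$ is a $d$-cycle. Write this cycle as $(x_1\,x_2\cdots x_d)$ with $x_1\in Y'\setminus Y''$, and set $\kappa=g\omega\in E$. Then
\begin{equation*}
\kappa^d|_{x_1}=\prod_{j=1}^dg|_{x_j}\,\omega|_{x_j}=u_{x_1}\rho,
\end{equation*}
where $\rho\in E$ is a word in the sections $s|_x$ other than $g|_{x_1}$.

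Start by taking $u_x=1$ on $Y'\setminus Y''$. The homomorphism $v\mapsto\sum_x\varepsilon(v|_x)$ agrees with $\varepsilon$ on $G$ and, by Proposition \ref{main}(b), on $S$. Hence $\varepsilon(\rho)=\varepsilon(\kappa)$. Now replace $u_{x_1}$ by $\kappa\rho^{-1}$. This does not change $\varepsilon(u_{x_1})$, so by Proposition \ref{main}(b) it does not change $\rho$. For the new recursion, $\pi_\kappa$ is a $d$-cycle and $\kappa^d|_{x_1}=\kappa$. By induction, $\langle\kappa\rangle$ is transitive on every $X^n$.
\end{proof}

\section{Hyperbolic towers}

Fix the recursion of Lemma \ref{cycle}, together with the elements $w_s$ of Proposition \ref{main}, and set
\begin{equation*}
\Gamma=F/\langle\langle w_s:s\in S\rangle\rangle.
\end{equation*}
By Proposition \ref{main}(c), the actions of $F$ on the sets $X^n$ factor through $\Gamma$.

\begin{prop}\label{manifold}
There are a closed oriented three-manifold $N'$ and a surjection $\pi_1(N')\to\Gamma$ such that, for every $n\geq 0$, the cover $N'_n$ associated with $X^n$ is an integral homology sphere.
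\end{prop}

\begin{proof}
Attach five oriented $1$-handles, indexed by $S$, to $N\times[0,1]$ along $N\times\{1\}$. The new boundary component is $N\#5(S^1\times S^2)$, with fundamental group $F$. Represent the conjugacy classes of the $w_s$ by disjoint embedded curves in it, and attach five $2$-handles along these curves with any framings. We obtain an oriented cobordism $W$ from $N$ to a connected manifold $N'$, with $\pi_1(W)=\Gamma$. Seen from $N'$ the handles have index $2$ and $3$, so $\pi_1(N')\to\Gamma$ is onto.

The cover $W_n$ associated with $X^n$ is a cobordism from $N_n$ to $N'_n$. For a field $\K$, the cellular cochain complex of $(W_n,N_n)$ is concentrated in degrees one and two, where it reads
\begin{equation*}
(\K^{X^n})^S\longrightarrow(\K^{X^n})^S.
\end{equation*}
A relative $1$-cochain is the list of values $(\phi(s))_{s\in S}$ of a unique cocycle $\phi:F\to\K^{X^n}$ vanishing on $G$. Its coboundary is obtained by summing along the lifts of the attaching curves, and is therefore $(\phi(w_s))_{s\in S}$. By Proposition \ref{main}(c) this map is injective, hence bijective. As $\K$ is arbitrary, $H_*(W_n,N_n;\Z)=0$, and by Poincar\'e--Lefschetz duality $H_*(W_n,N'_n;\Z)=0$ as well. Thus $N'_n$ has the integral homology of $N_n$, and we conclude by Lemma \ref{trees}.
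\end{proof}

To make the base hyperbolic we use the following theorem of Kawauchi \cite{Kaw}, in the form stated in \cite[Proposition 1.3]{CM}. \emph{For every closed oriented three-manifold $N'$ there are a closed hyperbolic three-manifold $M$ and a degree one map $M\to N'$ such that, for every cover $\tilde N'\to N'$, the pulled back map $\tilde M\to\tilde N'$ induces isomorphisms on integral homology.}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Kawauchi's theorem to the manifold $N'$ of Proposition \ref{manifold}, and let $M_n$ be the pullback of $N'_n$ to $M_0=M$. The $M_n$ are closed hyperbolic integral homology spheres, and they form a tower with steps of degree $d$. A degree one map is onto on fundamental groups, so $\pi_1(M_0)$ surjects onto $\Gamma$. Being a family of expanders does not depend on the choice of a finite generating set of $\Gamma$. Proposition \ref{gap} therefore shows that the Schreier graphs of the actions of $\pi_1(M_0)$ on the sets $X^n$ are expanders, that is, the tower has property $(\tau)$. By \cite{Bro}, $\inf_n\lambda_1(M_n)>0$.
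\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose an element of $\pi_1(M_0)$ with the same image in $\Gamma$ as the element $\kappa$ of Lemma \ref{cycle}. By a theorem of Myers \cite{Mye}, combined with Thurston's hyperbolization, every free homotopy class in a closed orientable three-manifold contains a knot whose complement is hyperbolic of finite volume. Let $L_0\subset M_0$ be such a knot in the chosen class. The components of its preimage $L_n\subset M_n$ correspond to the cycles of $\kappa$ on $X^n$, so $L_n$ is a knot. The manifolds $M_n\setminus L_n$ thus form a tower of one-cusped hyperbolic manifolds, and $H_1(M_n\setminus L_n;\Z)=\Z$ because $M_n$ is a homology sphere. Finally, $\pi_1(M_0\setminus L_0)$ surjects onto $\pi_1(M_0)$, so this tower has property $(\tau)$ too.
\end{proof}

\end{document}
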